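\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fX}{\mathfrak X}
\newcommand{\s}{\mathbf s}
\newcommand{\Y}{Y_w(\s)}
\newcommand{\tY}{\widetilde Y}
\newcommand{\Trs}{T^{\mathrm{rs}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\title{Nef line bundles on regular semisimple Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A regular semisimple Lusztig variety can carry many nef line bundles that do not come from the ambient flag variety. We prove that every nef line bundle on such a variety is globally generated and has no higher cohomology, in every Lie type and every characteristic. This removes the restriction on the characteristic from the vanishing theorem of Brosnan, Hong and Lee, and fills a gap in its proof.

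We also show that, unlike Schubert varieties, regular semisimple Lusztig varieties need not be log Fano or globally $F$-regular. Thus the usual explanation for such a vanishing theorem is not available.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$, with a Borel subgroup $B$, a maximal torus $T\subset B$, Weyl group $W$ and flag variety $\cB=G/B$. For $w\in W$ and a regular semisimple element $\s\in G$, the \emph{Lusztig variety} and its \emph{open cell} are
\[
\Y=\{gB: g^{-1}\s g\in\overline{BwB}\},\qquad
Y_w^\circ(\s)=\{gB: g^{-1}\s g\in BwB\}.
\]
These varieties arose in the theory of character sheaves. They include flag varieties, permutohedral toric varieties and the regular semisimple Hessenberg varieties of type $A$.

Nef line bundles on Schubert varieties have no higher cohomology in any characteristic (see \cite[Chapter~3]{BK}). Brosnan, Hong and Lee \cite{BHL} took up the same question for $\Y$, after Abe, Fujita and Zeng \cite{AFZ} had treated weak Fano Hessenberg varieties of type $A$. They proved the vanishing for ample line bundles in all characteristics. For nef line bundles, their theorem requires the characteristic to be zero or sufficiently large \cite[Theorem~1.2 and Remark~1.3]{BHL}. Our main result has no such hypothesis.

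\begin{theorem}\label{main}
Let $k$ have any characteristic, let $w\in W$, and let $\s\in G$ be regular semisimple. If $L$ is a nef line bundle on $\Y$, then
\begin{enumerate}
\item $L$ is globally generated;
\item $H^i(\Y,L)=0$ for all $i>0$.
\end{enumerate}
\end{theorem}

In particular, $R^ig_*\cO_{\Y}=0$ for $i>0$ and every morphism $g$ from $\Y$ to a projective variety.

The line bundles $L_\lambda=G\times^Bk_{-\lambda}$ with $\lambda$ dominant form only the initial case of our induction. The Picard group of $\Y$ can be much larger than that of $\cB$: for a Coxeter element of $S_n$, the ranks are $2^n-n-1$ and $n-1$. For Hessenberg varieties, Ghosh and Saha \cite{GS} have determined when the two groups agree. Most of our work concerns the additional line bundles.

Theorem~\ref{main}(2) needs a new proof even in characteristic zero. The treatment of nef bundles in \cite{BHL} rests on the assertion that the boundary of a Bott-Samelson resolution of $\Y$ supports an ample divisor \cite[Proposition~3.7]{BHL}. This assertion is false, since $Y_w^\circ(\s)$ can contain a complete curve (Example~\ref{4231}). One might hope to replace it by the statement that $\Y$ is \emph{log Fano}, meaning that there is a klt pair $(\Y,\Delta)$ with $-(K_{\Y}+\Delta)$ ample. In positive characteristic one would ask for global $F$-regularity, which holds for Schubert varieties \cite{LRT}. Our second result rules out both.

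\begin{theorem}\label{notFano}
There is $w\in S_{32}$ such that, over any $k$ and for every regular semisimple $\s\in\GL_{32}$, the variety $\Y$ is irreducible and not log Fano. In positive characteristic it is not globally $F$-regular.
\end{theorem}

We outline the proof of Theorem~\ref{main}(2) in characteristic $p$. For $L=L_\lambda$ and general $\s$, we use the degeneration of the diagonal of $\cB$ due to Brion and Polo \cite{BP}. (Degenerations of Lusztig varieties are also studied in \cite{KSS}.) A Frobenius splitting of the family then gives all $\s$. An arbitrary nef $L$ defines a contraction $f$, and the stabilizer in $T$ of a general point of the support of $R^if_*\cO$ acts trivially on this sheaf. A weight argument of Teleman \cite{Te} therefore allows us to delete attracting sets for the stabilizer. The main step is to find enough of them to reach either a Levi subgroup or a more positive line bundle. The argument depends on the action of $T$, and we do not treat non-semisimple elements.

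Section~\ref{s:lines} describes nef line bundles by their torus weights and proves Theorem~\ref{main}(1). Section~\ref{s:frob} treats dominant weights. Section~\ref{s:fibers} studies the fibers of $f$, and Section~\ref{s:van} completes the proof of Theorem~\ref{main}. Theorem~\ref{notFano} is proved in Section~\ref{s:fano}, which depends only on Subsection~\ref{ss:lusztig}.

\section{Line bundles and torus weights}\label{s:lines}

\subsection{Lusztig varieties}\label{ss:lusztig}
Write $Y=\Y$. In proving Theorem~\ref{main} we may assume that $G$ is semisimple and simply connected, and that $\s$ lies in the set $\Trs\subset T$ where no root takes the value $1$. Then $\s$ and $T$ have the same fixed points on each $G/P$.

Let $S$ be the set of vertices of the Dynkin diagram, which we also call \emph{types}. We use the standard notation $\alpha_i,s_i,\varpi_i,\varpi_i^\vee$ for $i\in S$, and $W_K,P_K$ for $K\subset S$. Let $\pi_J:\cB\to G/P_{S\setminus J}$ be the projection, and put $\pi_i=\pi_{\{i\}}$. We identify $v\in W$ with the point $vB\in Y$. A rational cocharacter acts through a positive multiple.

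For a reduced word $(s_{i_1},\dots,s_{i_\ell})$ of $w$, let $\tY$ be the variety of sequences $(y_0,\dots,y_\ell)$ in $\cB$ such that $y_\ell=\s y_0$ and $y_{a-1},y_a$ have the same image in $G/P_{\{i_a\}}$ for each $a$. Let $\beta:\tY\to Y$ be the projection to $y_0$, and let $\partial\tY=\bigcup_a\{y_{a-1}=y_a\}$.

\begin{proposition}[{\cite[Theorems 1.1, 1.4, 2.16, Propositions 2.15, 3.1]{BHL}}]\label{facts}
The variety $Y$ is normal of pure dimension $\ell(w)$, the variety $\tY$ is smooth, and $R\beta_*\cO_{\tY}=\cO_Y$. The divisor $\partial\tY$ is anticanonical with simple normal crossings, and $\beta$ identifies its complement with $Y_w^\circ(\s)$. In positive characteristic, $Y$ is Frobenius split.
\end{proposition}

These are the only results of \cite{BHL} that we use. They do not depend on \cite[Proposition~3.7]{BHL}, to which the following is a counterexample.

\begin{example}\label{4231}
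Let $\s=\mathrm{diag}(c_1,\dots,c_4)\in\GL_4$ and $u=e_2+e_3+e_4$. For a line $l\subset\langle e_1,u\rangle$, put
\[
V_1=\langle(\s-c_1)u\rangle,\qquad V_2=V_1+l,\qquad V_3=\langle e_1,u,\s u\rangle.
\]
Then $\s V_1\not\subset V_3$, $V_1\not\subset\s V_3$ and $\s l\subset V_2\cap\s V_2$. These flags form a projective line in $Y^\circ_{4231}(\s)$, so this cell is not affine.

The problem lies in the use of \cite[Corollary~3.5]{BHL}. The bundle $G\times^BM$ appearing there depends on the $B$-linearization of $M$, and the ampleness criterion does not hold for every linearization.
\end{example}

For $K\subset S$, the set $\{u\in W_K:u\le w\}$ has a greatest element, the Demazure product of the letters of our word that lie in $K$. Hence $Y\cap vP_K/B$, with its reduced structure, is a regular semisimple Lusztig variety for a Levi subgroup. If $w\in W_K$, the image of $Y$ in $G/P_K$ is fixed pointwise by $\s$, so $Y$ is a disjoint union of these varieties.

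We therefore assume from now on that $s_i\le w$ for all $i\in S$. Then $Y$ contains all the curves $C_{v,i}=vP_{\{i\}}/B$. They connect the $T$-fixed points, so $Y$ is irreducible.

\subsection{Global generation}
Let $L$ be a nef line bundle on $Y$. Since $Y$ is normal, we can fix a $T$-linearization of $L$. Let $-\lambda_v$ be the weight of the fiber at $v\in W$. The next result proves Theorem~\ref{main}(1). See \cite{Br} for a similar statement on $G$-varieties with one closed orbit.

\begin{proposition}
For each $v\in W$ there is a section $\sigma_v\in H^0(Y,L)$ of weight $-\lambda_v$ with $\sigma_v(v)\ne0$. These sections generate $L$.
\end{proposition}

\begin{proof}
A cocharacter contracts the affine open set $Y\cap vB^-B/B$ to $v$. So on this set any linearized line bundle $M$ has an eigensection $\sigma_v(M)$ that is nonzero at $v$. It vanishes nowhere there and is unique up to a scalar. Regard it as a rational section on $Y$. Its divisor is additive in $M$.

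If $M$ is ample, some $M^n$ has a global eigensection that is nonzero at $v$, so $\dv\sigma_v(M)\ge0$. Taking $M=L^n\otimes L_\rho$ with $\rho=\sum_i\varpi_i$ gives
\[
n\dv\sigma_v(L)+\dv\sigma_v(L_\rho)\ge0\quad\text{for all }n>0 .
\]
Thus $\sigma_v=\sigma_v(L)$ is regular. The common zero set of the $\sigma_v$ is closed and $T$-stable and has no fixed point, so it is empty.
\end{proof}

Let $f:Y\to Z$ be the Stein factorization of the morphism defined by the $\sigma_v$. For $z\in Z$, put
\[
Y_z=f^{-1}(z),\qquad \wt(z)=\{\lambda_v:\sigma_v(z)\neq0\}.
\]
A cocharacter fixes $z$ if and only if it is constant on $\wt(z)$. For a general cocharacter $\eta$ and $y\in Y$, let $v_\eta(y)=\lim_{t\to0}\eta(t)y\in W$. Then
\begin{equation}\label{limit}
\lambda_{v_\eta(y)}\text{ is the point of $\wt(f(y))$ at which $\eta$ is smallest.}
\end{equation}
As $\eta$ varies, these points are all the vertices of the convex hull of $\wt(f(y))$.

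\subsection{Degrees on invariant curves}
Put $d(v,i)=L\cdot C_{v,i}$. Then
\begin{equation}\label{edges}
\lambda_v-\lambda_{vs_i}=d(v,i)\,v\alpha_i,\qquad d(v,i)\ge0 .
\end{equation}
We call any collection $(\lambda_v)$ satisfying \eqref{edges} a \emph{family}, with \emph{lengths} $d$. These are the pseudo-Weyl polytopes of \cite{Ka}. Summing \eqref{edges} along a minimal gallery from $v$ to $u$ expresses $\lambda_v-\lambda_u$ as a nonnegative combination of roots $v\alpha$ with $\alpha>0$. This has two consequences.
\begin{itemize}
\item[(F1)] If $v^{-1}\xi$ is dominant, then $\lambda_v$ maximizes the cocharacter $\xi$ on the family.
\item[(F2)] If $\lambda_v=\lambda_u$, all lengths along a minimal gallery from $v$ to $u$ vanish.
\end{itemize}

Call $z\in Z$ \emph{extremal} if there is a cocharacter $\xi\neq0$ such that every element of $\wt(z)$ maximizes $\xi$ on $(\lambda_v)$. By \eqref{limit} and (F1), applied to a conjugate of $\varpi_i^\vee$,
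\begin{equation}\label{extremal}
\text{if $\s$ fixes $\pi_i(y)$ for some $i$, then $f(y)$ is extremal.}
\end{equation}

Call a type $i$ \emph{positive} if $d(v,i)>0$ for all $v$, \emph{null} if $d(v,i)=0$ for all $v$, and \emph{mixed} otherwise.

\begin{lemma}\label{curves}
If $f$ contracts an irreducible curve $C\subset Y$, then so does $\pi_i$ for every positive $i$. If $\pi_i$ contracts $C$ for every non-null $i$, then so does $f$.
\end{lemma}

\begin{proof}
The curve $C$ is rationally equivalent to an effective sum of $T$-stable curves. As $L$ and the $L_{\varpi_i}$ are nef, we may assume that $C$ is $T$-stable, with fixed points $u,v$. Then $f$ contracts $C$ exactly when $\lambda_u=\lambda_v$, and $\pi_i$ does so exactly when $u\varpi_i=v\varpi_i$. Apply (F2) and \eqref{edges}.
\end{proof}

Call an edge $\{i,j\}$ of the Dynkin diagram \emph{thin} if $s_is_js_i\not\le w$ and $s_js_is_j\not\le w$. A \emph{block} is a connected component of the graph on $S$ formed by the thin edges.

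\begin{lemma}\label{blocks}
\begin{enumerate}
\item If $i,j$ are not adjacent, or if $s_is_js_i\le w$, then $d(vs_j,i)=d(v,i)$ for all $v$.
\item If $K$ is a union of blocks, there is a family $(\lambda^K_v)$ whose lengths $d^K(v,i)$ are $d(v,i)$ for $i\in K$ and $0$ for $i\notin K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $i\neq j$. Let $u=s_is_j$ or $u=s_is_js_i$, respectively. Then $Y_u(\s)\subset Y$ contains $C_{v,j}$ and is a union of fibers of $\cB\to G/P_{\{i\}}$. So $C_{v,i}$ and $C_{vs_j,i}$ are fibers of a ruled surface in $Y$.

(2) We must check that the prescribed edge vectors sum to zero around each coset $vW_{\{i,j\}}$. Only the case $i\in K$, $j\notin K$ needs an argument. By (1), the edges of one of the two types have constant length on the coset, so they sum to zero by rotational symmetry. Hence so do the edges of the other type.
\end{proof}

Note that $\lambda_v-\lambda_v^K-\lambda_v^{S\setminus K}$ is independent of $v$.

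\section{Frobenius splitting and dominant weights}\label{s:frob}

In this section $k$ has characteristic $p>0$. We prove the initial case of the induction.

\begin{proposition}\label{dominant}
If $\lambda$ is dominant, then $H^i(Y,L_\lambda)=0$ for $i>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: one element $\s$, depending on $\lambda$.}
Let $X_v$ and $X^v$ be the Schubert and opposite Schubert varieties, and let $\fX_w=G\times^BX_w\subset\cB\times\cB$. Thus $Y$ is the intersection of $\fX_w$ with the graph of $\s$. Let $\eta$ be a regular dominant cocharacter. As $t\to0$, the graph of $\eta(t)$ degenerates flatly to the reduced union $\Gamma=\bigcup_vX_v\times X^v$, and $\cO_\Gamma$ has a filtration with quotients
\[
\mathcal F_v=\cO_{X_v}\boxtimes\cO_{X^v}(-\partial X^v);
\]
see \cite[Theorem~16]{BP} and \cite[Section~3]{BL}.

The action map $(B\times B^-)\times\fX_w\to\cB\times\cB$ is flat, because $(B\times B^-)\,\mathrm{diag}(G)$ is open in $G\times G$. So $\cO_{\fX_w}$ is Tor-independent of every $B\times B^-$-equivariant coherent sheaf. It follows that $Y_w(\eta(t))$ degenerates flatly to $\fX_w\cap\Gamma$, whose structure sheaf is filtered by the sheaves $\cO_{\fX_w}\otimes\mathcal F_v$.

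The second projection maps $\fX_w\cap(X_v\times\cB)=\overline{BvB}\times^BX_w$ onto a Schubert variety $X_u$ with $u\ge v$. The derived direct image of the structure sheaf is $\cO_{X_u}$, by \cite[Theorem~3.3.4]{BK} applied to a concatenation of reduced words. The projection formula gives
\[
H^i(\cO_{\fX_w}\otimes\mathcal F_v\otimes pr_2^*L_\lambda)
=H^i\bigl(X_u\cap X^v,\,L_\lambda(-(X_u\cap\partial X^v))\bigr).
\]
For dominant $\lambda$ and $i>0$, the right side vanishes by \cite[Proposition~1]{BL}. By semicontinuity, the proposition holds for $\s=\eta(t)$ with $t$ general.

\emph{Step 2: all $\s$.}
Let $\cY\to\Trs$ be the smooth projective family of the varieties $\tY$, and let $R=k[\Trs]=H^0(\cY,\cO)$. Fix $i>0$. The module $M=\bigoplus_{n\ge0}H^i(\cY,L_{n\lambda})$ is finitely generated over $R\otimes\mathrm{Sym}\,H^0(\cB,L_\lambda)$. By Step~1 it is $R$-torsion. So a single nonzero $c\in R$ annihilates $M$.

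By Proposition~\ref{facts} and $\mathrm{Pic}(\Trs)=0$, the boundary of $\cY$ is the divisor of an anticanonical section. For $q=p^e$, the $(q-1)$-th power of this section defines a map $\varphi:F^e_*\cO_{\cY}\to\cO_{\cY}$, where $F$ is the Frobenius morphism. The locus where all $y_a$ equal $B$ is a copy of $\Trs$, and is a component of the transverse intersection of all the boundary divisors. By taking residues, $\varphi$ restricts on this locus to the map defined by a nowhere vanishing anticanonical section. Hence $\varphi$ acts on $R$ as a generator of $\mathrm{Hom}_R(F^e_*R,R)$.

As $R$ is a regular domain, for large $q$ there is $a\in R$ with $\varphi(ac)=1$. The composite
\[
L_\lambda\longrightarrow F^e_*L_{q\lambda}\xrightarrow{\ ac\ }F^e_*L_{q\lambda}\xrightarrow{\ \varphi\ }L_\lambda
\]
is then the identity, but it induces zero on $H^i$. So $H^i(\cY,L_\lambda)=0$ for all $i>0$. The result follows by base change and Proposition~\ref{facts}.
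\end{proof}

\section{Fibers of nef contractions}\label{s:fibers}

Throughout this section $G$ is simple, $L$ has a mixed type, and $z\in Z$ is not extremal. We find a section of some $L_{\varpi_m}$ whose zero set near $Y_z$ consists of attracting sets for cocharacters that fix $z$.

\subsection{Tails of the Dynkin diagram}
If $\{i,j\}$ is thin, then in a reduced word of $w$ all letters $s_i$ precede all letters $s_j$, or vice versa. Let $S',S''$ be the two sides of this edge. By commuting letters we get
\begin{equation}\label{factor}
w\in W_{S'}W_{S''}\quad\text{or}\quad w\in W_{S''}W_{S'}.
\end{equation}

A \emph{tail} is a simply laced path in $S$, labelled $[1,m]=\{1,\dots,m\}$ in order, such that only $m$ can have neighbors outside the path, and $s_ms_is_m\le w$ for each such neighbor $i$. We allow the empty tail. A tail is a union of blocks, and an initial segment that ends at the end of a block is again a tail.

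\begin{lemma}\label{cases}
There is a block $J$ that contains a mixed type and satisfies one of the following.
\begin{enumerate}
\item[(A)] $J=[j,j']$ with $j<j'$, where $[1,j']$ is a tail and $[1,j-1]$ contains no mixed type.
\item[(B)] Each component of $S\setminus J$ is a tail without mixed types, and $w\in W_{S\setminus J}\,c_J\,W_{S\setminus J}$, where $c_J$ is a Coxeter element of $W_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
If some tail contains a mixed type, let $J=[j,j']$ be its first block that does. If $j=j'$, then $d(\cdot,j)$ would be constant by Lemma~\ref{blocks}(1). So (A) holds.

Otherwise, let $J$ be any block with a mixed type. It lies in no tail. If $S$ is simply laced, this forces $J$ to contain a branch vertex and at least two of its neighbors. If not, $J$ contains an end $i$ of the multiple edge $\{i,i'\}$ with $s_is_{i'}s_i\not\le w$. In both cases the components of $S\setminus J$ are tails, since the edges joining them to $J$ are not thin.

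For $j\in J$, let $S_j$ consist of $j$ and the tails attached to it. By \eqref{factor}, $w$ is a product of elements $w_j\in W_{S_j}$ in some order. The group $W_{S_j\setminus\{j\}}$ commutes with the other factors, so it suffices to show that $w_j$ lies in the double coset of $s_j$ for this group.

If $S_j$ is a simply laced path ending at $j$, there is only one nontrivial double coset. The remaining case is $j=i$ and $i'\notin J$. Then no $s_{i'}$ lies between two letters $s_i$ in a reduced word of $w_i$. The letters from the tail containing $i'$ can be moved to the two ends, and the previous case applies to the rest.
\end{proof}

Fix such a $J$. For a tail $[1,m]$ with $m\geq1$, put
\[
\e_a=s_{a-1}\cdots s_1\varpi_1=\varpi_1-\alpha_1-\dots-\alpha_{a-1}\qquad(1\le a\le m+1).
\]
Given a union of blocks $K$, define functions $h_x:W\to\mathbb Z_{\ge0}$, for $x\in W\varpi_1$, by
\begin{equation}\label{hdef}
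h_x(v)=\sum_{b=a}^m d^K(vs_a\cdots s_{b-1},b)\quad\text{if $x=v\e_a$ with $a\le m$},
\end{equation}
and $h_x(v)=0$ otherwise.

\begin{lemma}\label{h}
For $b\in[1,m]$, passing from $v$ to $vs_b$ subtracts $d^K(v,b)$ from $h_{v\e_b}$, adds it to $h_{v\e_{b+1}}$, and preserves the other $h_x$. For $b\notin[1,m]$ it preserves every $h_x$.
\end{lemma}

\begin{proof}
For $u\in vW_{[1,m]}$ we can write uniquely $\lambda^K_u=\lambda^K_v+\sum_xg_x(u)x$, where $x$ runs over $v\e_1,\dots,v\e_{m+1}$ and $\sum_xg_x(u)=0$. By \eqref{edges}, the $g_x$ obey the first rule. So $g_x$ is constant on $\{u:u\e_{m+1}=x\}$, and \eqref{hdef} says that $h_x$ is $g_x$ minus this constant.

If $b\notin[1,m]$, then $s_b$ fixes $\e_1,\dots,\e_m$ and commutes with $s_1,\dots,s_{m-1}$. Now apply Lemma~\ref{blocks}(1).
\end{proof}

\subsection{Attracting divisors}
The \emph{legs} of $J$ are the tail $[1,j-1]$ in case (A), and the components of $S\setminus J$ in case (B). Fix a leg, labelled $\Lambda=[1,j-1]$, attached to the vertex $j\in J$.

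Let $E$ be the Weyl module of highest weight $\varpi_1$, so that $G/P_{S\setminus\{1\}}\subset\PP(E)$. For $x=u\varpi_1$ with $u\in W$, let $e_x\in E$ be a vector of weight $x$, let $e_x^*$ be the corresponding coordinate, and let $\xi_x=u\varpi_1^\vee$. Put $\kappa=\langle x,\xi_x\rangle$. On every other weight of $E$ we have $\xi_x\le\kappa-1$, and equality implies that this weight differs from $x$ by a root.

For $m\le j$, and for $m\le j'$ in case (A), the subspace $E_m=\langle e_{\e_1},\dots,e_{\e_m}\rangle$ has stabilizer $P_{S\setminus\{m\}}$, and $P_{[1,m-1]}$ acts transitively on its lines. Put $V_m(gB)=gE_m$. Then $V_m(y)$ and $\pi_m(y)$ determine each other. Also $\PP(V_m(y))\subset G/P_{S\setminus\{1\}}$, so an eigenvector of $\s$ in $V_m(y)$ is a multiple of some $e_x$. By \eqref{extremal}, $V_m\ne\s V_m$ at every point of $Y_z$.

In case (A), apply \eqref{factor} to the edge $\{m,m+1\}$, where $j\le m<j'$. It shows that $V_{m+1}$ contains $\s V_m$ or $\s^{-1}V_m$ on all of $Y$. Thus
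\begin{equation}\label{krylov}
V_{m+1}=V_m+\s^{\pm1}V_m\quad\text{on }Y_z\qquad(j\le m<j').
\end{equation}
In case (B), we have $w\in W_{S\setminus\{j\}}s_jW_{S\setminus\{j\}}$ and $s_jE_{j-1}=E_{j-1}$. So in both cases $V^+=V_j+\s V_j$ has dimension at most $j+1$ everywhere on $Y$.

On the open set $O\supset Y_z$ where $V_j\ne\s V_j$, we therefore have a line bundle $\theta=\det V^+\otimes(\det V_j)^{-1}$. Put
\[
D_x=\{y\in Y:e_x\in V_j(y)\},\qquad O_x=\{y\in O:e_x^*|_{V_j(y)}\ne0\}.
\]

\begin{lemma}\label{Dx}
\begin{enumerate}
\item If $y\in D_x$, then $\xi_x$ fixes $\pi_i(y)$ for all $i\notin\Lambda$, and acts on $V_j(y)\cap\ker e_x^*$ with weight $\kappa-1$.
\item $D_x$ is the preimage under $\pi_j$ of a component of the $\xi_x$-fixed locus of $G/P_{S\setminus\{j\}}$ that attracts no other points as $t\to0$.
\item On $O_x$, the bundle $\theta$ has a section with zero set $D_x\cap O_x$.
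\end{enumerate}
\end{lemma}

\begin{proof}
Since $P_\Lambda$ is transitive on $\PP(E_j)$, we have $D_x=Y\cap uMP_\Lambda/B$, where $M$ is the Levi subgroup centralizing $\varpi_1^\vee$. This gives (1). It also gives (2), the component being the closed orbit of $uP_{S\setminus\{1\}}u^{-1}$.

For (3), take the determinant of $\s-x(\s):V_j\to V^+\cap\ker e_x^*$. It vanishes exactly where $V_j$ contains some $e_{x'}$ with $x'(\s)=x(\s)$. Suppose $x'\ne x$. Since $e_x^*$ is nonzero on $V_j$, part (1) gives $\langle x,\xi_{x'}\rangle=\kappa-1$. Then $x'-x$ is a root, contradicting the regularity of $\s$.
\end{proof}

\begin{proposition}\label{fix}
Suppose that $D_x$ meets $Y_z$ without containing it. Then $\xi_x$ takes a constant value $\gamma$ on $\wt(z)$, and $\xi_x\ge\gamma$ on $\wt(f(y))$ for every $y\in D_x$.
\end{proposition}

\begin{proof}
By \eqref{extremal} we have $j\ge2$. Let $l$ be the largest positive type in $\Lambda$, with $l=0$ and $V_0=0$ if there is none. The types $l+1,\dots,j-1$ are null, and $V_l$ is constant on $Y_z$ by Lemma~\ref{curves}. Let $A$ be the set of $x'\in W\varpi_1$ such that $e_{x'}^*$ is nonzero on this constant subspace.

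\emph{Step 1: $x\notin A$.}
Suppose that $x\in A$. As $Y_z$ is connected, it contains an irreducible curve $C$ that meets $D_x$ without lying in it. We have $Y_z\subset O_{x'}$ for all $x'\in A$. By Lemma~\ref{Dx}(3), $\theta\cdot C>0$, and hence $C$ meets $D_{x'}$ for every $x'\in A$. Lemma~\ref{Dx}(1) now gives $\langle x'',\xi_{x'}\rangle=\kappa-1$ for distinct $x',x''\in A$. Therefore
\[
\xi=\sum_{x'\in A}\xi_{x'}
\]
attains its maximum on $W\varpi_1$ exactly on $A$.

Fix a general $\eta$, and let $v=v_\eta(y)$ with $y\in Y_z$. By \eqref{limit}, $\lambda_v$ is independent of $y$. So is $\lambda_v^\Lambda$, since it depends only on the $\pi_i(v)$ with $i\in\Lambda$ positive. Hence $\lambda_v^{S\setminus\Lambda}$ is independent of $y$.

Given $x'\in A$, choose $y\in Y_z\cap D_{x'}$. Then $v\in D_{x'}$, so $x'=vu\varpi_1$ for some $u\in W_\Lambda$. By (F1), $\lambda_v^{S\setminus\Lambda}=\lambda_{vu}^{S\setminus\Lambda}$ maximizes $\xi_{x'}$ on its family. This holds for all $x'\in A$, so the same point maximizes $\xi$.

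If $\xi=0$, then $A=W\varpi_1$ and each $\xi_{x'}$ is constant on the family $\lambda^{S\setminus\Lambda}$. These cocharacters span the rational cocharacter space, so the family is constant. This is impossible, as $J$ contains a mixed type. Thus $\xi\ne0$.

Next choose $u\in W_{S\setminus[1,l]}$ with $\langle vu\alpha_i,\xi\rangle\ge0$ for all $i\notin[1,l]$. The inequality also holds for $i\in[1,l]$, because $vu\alpha_i=v\e_i-vu\e_{i+1}$ and $v\e_i\in A$. By (F1), $\lambda_v^\Lambda=\lambda_{vu}^\Lambda$ maximizes $\xi$ on its family. Adding the two families, we see that $\lambda_v$ maximizes $\xi$. Since $\eta$ was arbitrary, $z$ is extremal, a contradiction.

\emph{Step 2.}
Take $y_0\in Y_z\cap D_x$. By Step~1, $V_l(y_0)\subset\ker e_x^*$. By Lemma~\ref{Dx}(1), $\xi_x$ fixes $\pi_i(y_0)$ for every non-null $i$. By Lemma~\ref{curves} it fixes $z$, which is the first assertion.

Define $h_x$ using the tail $\Lambda$ and $K=S$. On $W\cap D_x$, the function
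\[
v\longmapsto\langle\lambda_v,\xi_x\rangle-h_x(v)
\]
is right $W_\Lambda$-invariant by \eqref{edges} and Lemma~\ref{h}. Each of its two terms is constant on $\{v:v\varpi_1=x\}$, so the function is constant. For $v=v_\eta(y_0)$ we have $x=v\e_a$ with $l<a\le j$, and hence $h_x(v)=0$. The constant is therefore $\gamma$. Since $h_x\ge0$, the second assertion follows from \eqref{limit}.
\end{proof}

\subsection{A local equation}

\begin{proposition}\label{equation}
There are a type $m$ that is not positive, a $T$-eigensection $\psi\in H^0(Y,L_{\varpi_m})$, and a $T$-stable open neighborhood of $Y_z$ on which the zero set of $\psi$ is a possibly empty union of sets $D_x$. Each of these is associated to a leg of $J$ and meets $Y_z$ without containing it.
\end{proposition}

\begin{proof}
Closed $T$-stable sets disjoint from $Y_z$ can be discarded by shrinking the neighborhood.

\emph{Case} (B). Let $P=P_{S\setminus J}$, and let $\tilde w$ be the longest element of $W_{S\setminus J}c_JW_{S\setminus J}$. Then $Y_{\tilde w}(\s)$ contains $Y$ and is a union of fibers of $\pi_J$. For each leg $[1,j-1]$, the group $W_{[1,j-2]}$ commutes with $c_J$. Hence
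\[
\dim\pi_J(Y)\le\dim Pc_JP/P\le|J|+\sum_{\text{legs }\Lambda}|\Lambda|=|S|.
\]
The irreducible variety $\pi_J(Y)$ contains every $T$-fixed point of $G/P$, so no extremal weight coordinate vanishes at its general point. It is therefore the closure of a $T$-orbit, whose polytope is the convex hull of the $W$-orbit of $\sum_{i\in J}\varpi_i$.

The $T$-stable prime divisors of $\pi_J(Y)$ correspond to the facets of this polytope. They are its intersections with $\pi_J(uP_{S\setminus\{i\}}/B)$, where $u\in W$ and every component of $S\setminus\{i\}$ meets $J$. Thus either $i\in J$, or $i$ is the vertex $1$ of a leg. In the first case the preimage in $Y$ misses $Y_z$ by \eqref{extremal}. In the second case it is $D_{u\varpi_1}$. So we may take any mixed $m\in J$, and any eigensection $\psi$ from $G/P$ that does not vanish identically on $Y_z$.

\emph{Case} (A). Suppose first that $j$ is positive. By \eqref{krylov}, $\pi_m$ is constant on $Y_z$ for every $m\in J$. Take $m\in J$ mixed and $\psi$ nowhere zero on $Y_z$.

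Suppose now that $j$ is not positive. Fix a general $\eta$, and put
\[
R=\bigcap_{y\in Y_z}v_\eta(y)\{\e_1,\dots,\e_{j'}\}.
\]
We claim that $|R|\ge j$. Define $h_x$ using the tail $[1,j']$ and $K=J$. By \eqref{limit} and (F2), all $v_\eta(y)$ with $y\in Y_z$ lie in one fiber $\Omega$ of $v\mapsto\lambda_v^J$. Each $h_x$ is constant on $\Omega$ by (F2) and Lemma~\ref{h}. So $x\in R$ whenever $h_x>0$ on $\Omega$.

Since $\Omega\ne W$, there are $u\in\Omega$ and $b\in J$ with $d^J(u,b)>0$. Choose them with $b$ minimal. Then $h_{u\e_b}(u)>0$. Suppose that $h_x(u)=0$ for some $x=u\e_a$ with $a<b$. Then also $h_x(us_b)=0$. Put $u'=us_a\cdots s_b$, so that $u's_{b-1}=(us_b)s_a\cdots s_b$. By \eqref{hdef},
\[
\lambda^J_{u'}=\lambda^J_u\ne\lambda^J_{us_b}=\lambda^J_{u's_{b-1}},
\]
contrary to the minimality of $b$. Hence $u\e_1,\dots,u\e_b\in R$, proving the claim.

There are at most $j$ weights $x$ with $Y_z\subset D_x$, and all lie in $R$. Choose a $j$-element subset $A\subset R$ containing them, and put
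\[
\psi=\bigwedge_{x\in A}e_x^*\in H^0(Y,\det V_j^*)=H^0(Y,L_{\varpi_j}).
\]
For $x\in R$ and $y\in Y_z$, the coordinate $e_x^*$ is nonzero on $V_{j'}(y)$, and hence on $V_j(y)$ by \eqref{krylov}. So $O'=\bigcap_{x\in A}O_x$ contains $Y_z$. Clearly $\psi$ vanishes on $D_x$ for $x\notin A$.

Conversely, suppose that $\psi$ vanishes at a point of $O'$. There the projection $\overline V$ of $V_j$ to $k^A$ is a proper subspace contained in no coordinate hyperplane. The elements of $A$ differ by roots, so $\s$ has distinct eigenvalues on $k^A$. Hence $\overline V$ is not $\s$-stable. As $\dim V^+=j+1$, the projections of $V_j$ and $V^+$ to $k^A$ have the same kernel. This kernel is nonzero and $\s$-stable, so it contains some $e_x$ with $x\notin A$. Thus the zero set of $\psi$ in $O'$ is $O'\cap\bigcup_{x\notin A}D_x$.
\end{proof}

\section{Cohomology vanishing}\label{s:van}

We now prove Theorem~\ref{main}(2). The following is the torus case of the weight argument in \cite[Section~2]{Te}. We include the proof, which works in any characteristic.

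\begin{lemma}\label{weight}
Let $\widetilde U\subset\tY$ be open and $T$-stable, and let $\xi$ be a cocharacter. For a component $X$ of $\widetilde U^\xi$, put $X^+=\{y:\lim_{t\to0}\xi(t)y\in X\}$. If a proper closed subset $D\subset\widetilde U$ is a union of such attracting sets, then $H^i(\widetilde U,\cO)^\xi\to H^i(\widetilde U\setminus D,\cO)$ is injective.
\end{lemma}

\begin{proof}
Removing the Bia\l{}ynicki-Birula strata one at a time, we may assume $D=X^+$. This is smooth of positive codimension and affine over $X$. Let $N$ be its normal bundle. The only nonzero local cohomology sheaf of $\cO$ along $D$ has an exhaustive filtration with quotients $\mathrm{Sym}^nN\otimes\det N$. The weights of $\xi$ on $N|_X$ are negative, and those on functions on the fibers of $X^+\to X$ are nonpositive. Hence $H^i_D(\widetilde U,\cO)^\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
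Assume first that $k$ has characteristic $p>0$. We use induction on the rank of $G$, and then on the number of types that are not positive for $L$. If $G$ is a product, then $Y=Y_1\times Y_2$ with $H^1(Y_1,\cO)=0$ by induction. So $L$ is an external product of nef bundles, and the K\"unneth formula applies. We may thus assume that $G$ is simple.

By Frobenius splitting, $H^i(Y,L)$ embeds in $H^i(Y,L^{p^e})$ for all $e$. By Serre vanishing on $Z$, it suffices to prove that $R^if_*\cO_Y=0$ for $i>0$.

If there are no mixed types, Lemma~\ref{curves} shows that $f$ is the contraction defined by $L_\mu$, where $\mu$ is the sum of the fundamental weights of positive type. The assertion then follows from Proposition~\ref{dominant} for large multiples of $\mu$.

Suppose that there is a mixed type and that $R^if_*\cO_Y\ne0$ for some $i>0$. Let $Z'$ be an irreducible component of its support, and let $z\in Z'$ be general. Let $T'\subset T$ be the largest subtorus on which the elements of $\wt(z)$ agree. It acts trivially on $Z'$.

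Choose an eigensection $\sigma$ of a positive power $L^n$ such that $U=\{\sigma\ne0\}$ contains $Y_z$ and $f(U)$ meets no other component of the support. We can also arrange that $U$ lies in any given $T$-stable open neighborhood of $Y_z$. Then $H=H^i(U,\cO)$ is a nonzero finite $\cO(U)$-module.

Frobenius acts injectively on $H$. So the annihilator of $H$ is radical, and $H$ is a finite module over $\cO(Z'\cap f(U))$. It therefore has only finitely many $T'$-weights. Frobenius multiplies weights by $p$, so
\begin{equation}\label{invariant}
H=H^{T'}.
\end{equation}
Let $\xi$ be a cocharacter of $T'$, with value $\gamma$ on $\wt(z)$. For $y\in U$,
\begin{equation}\label{stay}
\xi\ge\gamma\text{ on }\wt(f(y))\quad\Longrightarrow\quad\lim_{t\to0}\xi(t)y\in U,
\end{equation}
because none of the functions $(\sigma_v^n/\sigma)(\xi(t)y)$ has a pole at $t=0$.

\emph{Case 1: $z$ is extremal.}
After a change of sign, there is a cocharacter $\xi\ne0$ of $T'$ whose minimum on $(\lambda_v)$ is $\gamma$. By \eqref{stay}, $\beta^{-1}(U)$ is a union of attracting sets, exactly one of which is open. This one lies over the intersection $U_1$ of $U$ with the open attracting set of $\cB$. By \eqref{invariant} and Lemma~\ref{weight}, $H$ embeds in $H^i(U_1,\cO)^\xi$.

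Taking limits defines an affine retraction $U_1\to U\cap Y'$, where $Y'=Y\cap vP_K/B$ for some $v\in W$ and $K\ne S$. The $\xi$-invariant part of the direct image of $\cO_{U_1}$ is $\cO_{U\cap Y'}$. So
\[
H^i(U_1,\cO)^\xi=H^i(U\cap Y',\cO)=\varinjlim_rH^i(Y',L^{nr})=0
\]
by induction on the rank. This is a contradiction.

\emph{Case 2: $z$ is not extremal.}
Take $m$ and $\psi$ from Proposition~\ref{equation}, with $U$ inside the neighborhood given there. We remove from $U$, one at a time, the sets $D_x$ that make up the zero set of $\psi$.

Let $U'$ be the open set reached at some stage, and let $D_x$ be the next set. By Proposition~\ref{fix}, $\xi_x$ is a cocharacter of $T'$. By that proposition and \eqref{stay}, the $\xi_x$-limit of any $y\in D_x\cap U'$ lies in $U$. It lies in $U'$, since $\xi_x$ fixes $\pi_J(y)$ and the sets already removed are preimages under $\pi_J$. Together with Lemma~\ref{Dx}(2), this shows that $\beta^{-1}(D_x\cap U')$ is a union of attracting sets in $\beta^{-1}(U')$.

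By Lemma~\ref{weight}, each removal is injective on $T'$-invariant cohomology. So $H$ embeds in
\[
H^i(\{\sigma\psi\ne0\},\cO)=\varinjlim_rH^i\bigl(Y,(L^n\otimes L_{\varpi_m})^r\bigr).
\]
The nef bundle $L^n\otimes L_{\varpi_m}$ has more positive types than $L$, so this group vanishes by induction. This contradiction finishes the proof in characteristic $p$.

In characteristic zero, spread out $\s$, $Y$, $L$ and generating sections of $L$ over a finitely generated subring of $k$. After localizing, the family is flat, and its geometric fibers are regular semisimple Lusztig varieties with globally generated line bundles. The theorem follows by semicontinuity.
\end{proof}

\section{A Lusztig variety that is not log Fano}\label{s:fano}

We prove Theorem~\ref{notFano} by finding a log canonical place of $(\tY,\partial\tY)$ at which no regular function on $Y^\circ=Y_w^\circ(\s)$ has a pole. We use the quivers of \cite{BFZ} and the blowup description of mutation from \cite{GHK}. The uncrossing of arrows is as in \cite{FIL}, and the final degree count is modelled on examples in \cite{Sp,BMRS}.

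\subsection{Laurent expansions}
Let $G=\GL_n$, and let $x_i(t)$ parametrize the root subgroup of $-\alpha_i$. Since $\s$ is regular, $u\mapsto u^{-1}\s u\s^{-1}$ is an automorphism of the variety $U^-$ of lower unitriangular matrices. So $(t_1,\dots,t_\ell)\in\A^\ell$ determines a unique $u\in U^-$ with
\[
u\,x_{i_1}(t_1)\cdots x_{i_\ell}(t_\ell)=\s u\s^{-1}.
\]
The flags $y_a=u\,x_{i_1}(t_1)\cdots x_{i_a}(t_a)B$ define an open immersion $\A^\ell\to\tY$, on which $\partial\tY$ is given by $t_1\cdots t_\ell=0$. By Proposition~\ref{facts}, the form $\omega=\bigwedge_ad\log t_a$ has divisor $-\partial\tY$. Every $\phi\in\cO(Y^\circ)$ is a Laurent polynomial in the $t_a$.

Extend the word periodically, with $y_{a+\ell}=\s y_a$ and $t_{a+\ell}=\alpha_{i_a}(\s)^{-1}t_a$. A \emph{chamber} of level $i$ is a pair $c=(a,a')$ of consecutive occurrences of $s_i$, taken modulo the period. Equivalently, it is a bounded region of the wiring diagram drawn on a cylinder. We consider only chambers with $a'-a<\ell$. Call $b$ \emph{adjacent} to $c$ if $a<b<a'$ and $|i_b-i|=1$.

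\begin{lemma}\label{pole}
Substitute $t_a=1/\varepsilon$, $t_{a'}=\delta-1/\varepsilon$, and $t_b=\varepsilon t_b'$ for $b$ adjacent to $c$. Put $t_b'=t_b$ for the remaining $b$. Then every $\phi\in\cO(Y^\circ)$ is regular where $\varepsilon=0$ and all $t'_b\ne0$.
\end{lemma}

\begin{proof}
Rotating the word, we may assume $1\le a<a'\le\ell$. Let $g=x_i(1/\varepsilon)$. For $a<b<a'$, the element $g_b=gx_{i_b}(t_b)g^{-1}\in U^-$ is regular at $\varepsilon=0$, with value $s_ix_{i_b}(\pm t_b')s_i^{-1}$. The product of the factors from $a$ to $a'$ is $g_{a+1}\cdots g_{a'-1}x_i(\delta)$, so $u$ is regular too. Since $gB$ tends to $s_iB$, all the flags $y_b$ extend to $\varepsilon=0$, and consecutive flags remain distinct. The extended map therefore takes values in $Y^\circ$.
\end{proof}

Let $N$ be a set of chambers that does not contain all the chambers of any level. Introduce variables $A_c$ for $c\in N$ and \emph{frozen} variables $\tau_1,\dots,\tau_\ell$, and substitute
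\begin{equation}\label{subst}
t_b=\tau_b\prod_{c:\ b\text{ adjacent to }c}A_c\prod_{c:\ b\text{ an end of }c}A_c^{-1}.
\end{equation}
Define a quiver on $N$ as follows. For $c=(a,a')$ and $c'=(b,b')$, draw $c\to c'$ if their levels differ by one and $a<b<a'<b'$. Draw $c'\to c$ if $a'=b$.

Put $m_c=t_a/t_{a'}$. The exponent of $A_{c'}$ in $m_c$ is the number of arrows $c'\to c$ minus the number of arrows $c\to c'$. The factors $\tau_a/\tau_{a'}$ show that, up to scalars, the $m_c$ form part of a basis of the lattice of monomials.

By Lemma~\ref{pole}, each $\phi\in\cO(Y^\circ)$ has nonnegative order along the exceptional divisor of the blowup of $\{A_c=1+m_c=0\}$. Equivalently,
\begin{equation}\label{divisible}
\text{the coefficient of $A_c^{-d}$ in $\phi$ is divisible by $(1+m_c)^d$ for all $d>0$.}
\end{equation}

We can \emph{eliminate} a vertex $e$ while keeping these properties. Write $m_e=M_+/M_-$, where $M_-$ is the product of the $A_c$ over the arrows $e\to c$. Replace $A_e$ by a new frozen variable
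\begin{equation}\label{mutation}
A_e'=(M_++M_-)/A_e .
\end{equation}
By \eqref{divisible} at $e$, the function $\phi$ is still a Laurent polynomial.

For $c\ne e$, the function $M_++M_-$ is a unit at the generic point of $\{A_c=1+m_c=0\}$, so \eqref{mutation} is an isomorphism there. Thus \eqref{divisible} persists at $c$, with the following change. If $c$ is joined to $e$, we replace $A_e$ in $m_c$ by $M_\pm/A_e'$, using the monomial that is not divisible by $A_c$. The new $m_c$ again form part of a basis. The new quiver is obtained by adding an arrow $c\to c'$ for each path $c\to e\to c'$, cancelling opposite arrows, and deleting $e$.

\subsection{The example}
Let $n=32$. For $0\le b\le7$, let $\underline u_b$ be the word $(s_{4b+1},s_{4b+3},s_{4b+2})$ if $b$ is odd, and its reverse if $b$ is even. Let $w$ have the word
\[
\underline u_0\cdots\underline u_7\,(s_4,s_5,\dots,s_{31})(s_3,s_4,\dots,s_{30})(s_2,s_3,\dots,s_{29})(s_1,s_2,\dots,s_{28}).
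\]
No two wires cross twice, so the word is reduced. It contains every simple reflection, so $Y$ is irreducible.

On the cylinder the wires form a closed band of width four, with three \emph{lanes} between them. The band descends through $\underline u_7,\dots,\underline u_0$ and then rises, crossing its seven descending stretches. Each lane has one crossing in each $\underline u_b$. Taking indices modulo $8$, let $N$ consist of the following chambers:
\begin{itemize}
\item for $b$ odd, those in the two outer lanes between the crossings in $\underline u_b$ and $\underline u_{b-1}$;
\item for $b$ even, those in the middle lane between the crossings in $\underline u_b$ and $\underline u_{b-1}$.
\end{itemize}

The quiver on $N$ has an oriented path along each chosen stretch of lane. At $\underline u_b$ with $b$ odd, the last vertex of one path has arrows to the first vertices of the next two. We call it a \emph{splitting vertex}. At $\underline u_b$ with $b$ even, two paths enter a \emph{merging vertex} in the same way.

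The only further arrows occur where the rising lane meets a chosen descending lane. There two paths $c_1\to e\to c_1'$ and $c_2\to e\to c_2'$ share a vertex $e$, and there are two more arrows $c_1'\to c_2$ and $c_2'\to c_1$. Indeed, the chambers at a self-crossing of the band form a grid, with arrows
\[
(a,b)\to(a+1,b),\qquad(a,b)\to(a,b+1),\qquad(a+1,b+1)\to(a,b),
\]
and $N$ consists there of the line $b=2$ together with either the line $a=2$ or the two lines $a=1,3$. The arrows within a level form no cycle, so $N$ contains no entire level.

\begin{proposition}\label{valuation}
There is a nontrivial monomial valuation $\nu$ of $k(t_1,\dots,t_\ell)$, with integer values, that is nonnegative on $\cO(Y^\circ)$.
\end{proposition}

\begin{proof}
First eliminate the shared vertices. Each leaves just the arrows $c_1\to c_1'$ and $c_2\to c_2'$, so the paths become disjoint. Next eliminate all vertices that are neither splitting nor merging. Finally eliminate the four merging vertices. What remains is an oriented cycle on the four splitting vertices, with every arrow doubled. Call their variables $A_1,\dots,A_4$, in cyclic order.

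Let $\nu$ be the monomial valuation with value $1$ on these variables and $0$ on all frozen variables. Let $\phi$ be a Laurent polynomial satisfying \eqref{divisible} at the four vertices. These conditions are homogeneous in $(A_1,A_3)$ and in $(A_2,A_4)$, so to show $\nu(\phi)\ge0$ we may assume that $\phi$ is bihomogeneous.

Write $\phi=Q/\prod_rA_r^{d_r}$, where $Q$ is polynomial in the $A_r$ and the $d_r\ge0$ are minimal. If $d_r>0$, then $Q|_{A_r=0}$ is nonzero and divisible by $(A_{r+1}^2+\gamma_rA_{r-1}^2)^{d_r}$, where $\gamma_r$ is a nonzero scalar times a frozen monomial. Hence
\[
\nu(Q)\ge2\max(d_1,d_3)+2\max(d_2,d_4)\ge d_1+d_2+d_3+d_4,
\]
and $\nu(\phi)\ge0$.

Undoing \eqref{mutation} keeps $\nu$ monomial, with $\nu(A_e)=\min(\nu(M_+),\nu(M_-))$. Going backwards through the eliminations, we find that $\nu(A_c)$ is $2$ at the shared vertices and $1$ at all others. By \eqref{subst}, $\nu$ restricts to a monomial valuation in the $t_a$. At the middle crossing of $\underline u_1$ we get $\nu(t_a)=1+1-1=1$, so the restriction is nontrivial.
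\end{proof}

\begin{proof}[Proof of Theorem~\ref{notFano}]
The valuation $\nu$ is a positive multiple of the order along a toric divisor $D$ over $Y$, and $\omega$ has a simple pole along $D$.

Suppose that $(Y,\Delta_0)$ is klt with $-(K_Y+\Delta_0)$ ample. For sufficiently divisible $r>0$, choose $H\in|-r(K_Y+\Delta_0)|$ not containing the center of $D$, and put $\Delta=\Delta_0+H/r$. The discrepancy of $D$ with respect to $(Y,\Delta)$ is still greater than $-1$.

Since $r(K_Y+\Delta)\sim0$, there is a rational function $\phi$ with $\dv(\omega^{\otimes r}/\phi)=-r\Delta$. The form $\omega$ has no zeros or poles on $Y^\circ$, so $\phi\in\cO(Y^\circ)$. By Proposition~\ref{valuation}, $\omega^{\otimes r}/\phi$ has a pole of order at least $r$ along $D$. The discrepancy of $D$ is therefore at most $-1$, a contradiction.

Finally, a normal projective globally $F$-regular variety is log Fano by \cite[Theorem~1.1]{SS}.
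\end{proof}

\end{document}
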